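# A short proof of the risk asymptotics for one-shot distributed ridge regression

Claude

*Autonomous unpublished manuscript*

## Abstract

When a dataset is spread over several machines, one can run ridge regression on each and combine the results by a weighted sum. Dobriban and Sheng (2019) found the almost sure limits of the optimal weights and of the risk in high dimensions, for general covariance. We give a short proof of their theorem that relies on no result from random matrix theory and uses no complex analysis. It rests on two observations.

**Exact leave-one-out weights:** The denominators produced by deleting a sample never have to be estimated. They act as weights in $(0,1]$ whose average is known exactly.

**A linear equation:** The distance from this average to its limit solves a linear equation whose coefficient is at least one. This replaces the analysis of the nonlinear fixed point equation.

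The proof needs $4+c$ moments of the design instead of $8+c$, and allows singular covariance matrices. We also obtain short derivations of the infinite-worker limit and of the fact that the optimal weights sum to more than one.

## 1 Introduction

Data are often held at sites that cannot pool them. An inexpensive response is to let every site fit its own model and report it once to a central server. To decide whether this is good enough, we need to know how much accuracy is lost.

For ridge regression, Dobriban and Sheng (2019) answered this question exactly. Their main theorem, the first one in their Section 3, gives the limiting optimal weights and mean squared error (MSE) in a random-effects model, for arbitrary covariance and regularization parameters. Their other asymptotic results and their WONDER algorithm are built on it.

The difficulty lies in showing that the resolvent $(\widehat\Sigma+\lambda I)^{-1}$ of a sample covariance matrix behaves like $(x\Sigma+\lambda I)^{-1}$ for a certain scalar $x$. This raises two questions:

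1. Why can $\widehat\Sigma$ be replaced by a multiple of $\Sigma$?
2. Which multiple is it?

The original proof imports the answers from random matrix theory. We answer each question with a finite sample identity. The simplifications are as follows.

1. **No denominator is approximated.** We compare $\widehat\Sigma$ with $\hat x\Sigma$, where $1-\hat x$ is the average leverage of the samples. The error is then a weighted average of centered quadratic forms, up to rank-one terms. The triangle inequality is enough to bound it.

2. **The multiple is found from a linear equation.** The trace of the same comparison gives $\hat x\to x$. We need no separate concentration result for the trace of the resolvent, no bias estimate, and no contraction argument.

3. **Only a scalar identity is differentiated.** Convergence of the spectral distribution comes out as a by-product, and it makes $x$ a smooth function of $\lambda$. No differentiation rule for matrix equivalents is needed.

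After reviewing earlier work in Section 1.1, we state the identities in Section 2 and the main theorem in Section 3. Section 3.1 compares our statement with the original, which has an unstated hypothesis and a misprint. Section 4 treats identity covariance. All proofs are in Section 5, and the main theorem takes up Sections 5.1–5.3.

### 1.1 Related work

Dobriban and Sheng (2019) combine the theorem of Marchenko and Pastur (1967), the deterministic equivalent of Rubio and Mestre (2011), and the calculus of equivalents from Dobriban and Sheng (2018). They add a differentiation rule, whose use requires resolvent bounds on a complex domain. For the random-effects analysis on one machine, see Dobriban and Wager (2018).

The leave-one-out method is classical. The scalar $\hat x$ is $\lambda$ times the companion Stieltjes transform, and its expression as an average of leave-one-out factors appears in Silverstein (1995). Its square is the denominator of generalized cross-validation (Golub et al., 1979). Silverstein (1995) and Bai and Zhou (2008) derive an approximate nonlinear equation and then appeal to uniqueness for the limiting equation. Bach (2024) explains the resulting equivalents in terms of degrees of freedom, for sub-Gaussian designs.

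The shortest proof of this type that we know is due to Yaskov (2016). It needs very weak distributional assumptions, but treats only $\Sigma=I$ and the trace of one resolvent. It uses martingale concentration of that trace, an approximation of the denominators, and uniqueness of a root. Our proof of convergence avoids these three steps and covers general $\Sigma$.

The closest work is Stark and Dörnemann (2026). They give a counterexample to an averaging lemma of Rubio and Mestre, and prove the sample covariance case of that theorem anew. The decomposition (5) below appears in their Section 2. They control its scalar term by separate fluctuation and bias estimates. They control its matrix term by repeated Sherman–Morrison expansions and an averaging lemma. Their conclusions on resolvents are stronger than ours, covering rates, complex arguments and low-rank test matrices.

Our contribution is to see that, for the present theorem, both analyses can be replaced by identities (3) and (6). We are not aware of an earlier proof that closes the argument in this way. The one probabilistic estimate we use is a version of Lemma B.26 of Bai and Silverstein (2010). We prove it in full, through a martingale inequality of Pinelis (1994) and Rio (2009).

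## 2 Finite sample results

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_r$ for the $L^r$ norm of a random variable. For a $p\times p$ matrix $M$, let $\tau(M)=p^{-1}\operatorname{tr}M$.

Let $Y=X\beta+\varepsilon$ with $\beta\in\mathbb R^p$. The noise is independent of $(X,\beta)$ and has independent centered coordinates of variance $\sigma^2>0$. The rows are split among $k$ machines, and machine $i$ holds the $n_i$ samples $(X_i,Y_i)$. For $\lambda_i>0$, put
$$
\widehat\Sigma_i=n_i^{-1}X_i^\top X_i,\qquad G_i=(\widehat\Sigma_i+\lambda_iI)^{-1},\qquad Q_i=G_i\widehat\Sigma_i=I-\lambda_iG_i .
$$
The local ridge estimator is $\hat\beta_i=n_i^{-1}G_iX_i^\top Y_i=Q_i\beta+n_i^{-1}G_iX_i^\top\varepsilon_i$. Expanding the square and averaging over the noise gives
$$
\mathbb E_\varepsilon\Big\|\sum_iw_i\hat\beta_i-\beta\Big\|^2=\|\beta\|^2-2v^\top w+w^\top(A+R)w, \tag{1}
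$$
where $R$ is diagonal and
$$
v_i=\beta^\top Q_i\beta,\qquad A_{ij}=\beta^\top Q_iQ_j\beta,\qquad R_{ii}=\sigma^2\frac p{n_i}\,\tau(G_i-\lambda_iG_i^2). \tag{2}
$$
When $A+R$ is invertible, the minimizer of (1) is $w^*=(A+R)^{-1}v$. The minimum is $\mathrm{MSE}^*=\|\beta\|^2-v^\top(A+R)^{-1}v$.

Now consider one machine, and drop its index. Let $u_1,\dots,u_n\in\mathbb R^p$ be its feature vectors, and let $\Sigma$ be any positive semidefinite matrix. Define
$$
\widehat\Sigma=\frac1n\sum_\ell u_\ell u_\ell^\top,\qquad G=(\widehat\Sigma+\lambda I)^{-1},\qquad G_{-\ell}=\Big(\widehat\Sigma-\frac1nu_\ell u_\ell^\top+\lambda I\Big)^{-1},
$$
and
$$
\hat x=1-\frac1n\operatorname{tr}(G\widehat\Sigma)=1-\frac pn\,[1-\lambda\tau(G)],\qquad \Delta=G(\widehat\Sigma-\hat x\Sigma).
$$
The next result is deterministic. Its two parts address the two questions from the introduction.

**Theorem 1 (Two identities for the ridge resolvent).**

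1. **Exact leave-one-out weights.** There are $\rho_1,\dots,\rho_n\in(0,1]$ such that
$$
\Delta=\frac1n\sum_\ell\rho_\ell\,\big(G_{-\ell}u_\ell u_\ell^\top-G\Sigma\big). \tag{3}
$$
Consequently, for every $p\times p$ matrix $B$,
$$
|\tau(B\Delta)|\le\frac1{np}\sum_\ell\big|u_\ell^\top BG_{-\ell}u_\ell-\operatorname{tr}(BG_{-\ell}\Sigma)\big|+\frac{\|B\|\|\Sigma\|}{\lambda p}. \tag{4}
$$

2. **A linear equation for $\hat x$.** For $x\ge0$, let $D=(x\Sigma+\lambda I)^{-1}$ and $\delta=1-x-\frac pn[1-\lambda\tau(D)]$. Then
$$
D-G=\Delta D+(\hat x-x)\,G\Sigma D, \tag{5}
$$
$$
(\hat x-x)\Big[1+\frac{p\lambda}n\tau(G\Sigma D)\Big]=\delta-\frac{p\lambda}n\tau(D\Delta). \tag{6}
$$
The bracket in (6) is at least one.

Section 5.1 contains the proof.

## 3 Asymptotics under random effects

We let $p\to\infty$, keeping $k$, $\sigma$ and the $\lambda_i$ fixed. Indexing the sequence by the total sample size would change nothing below.

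**Assumption 1.** For some $c>0$, the following hold.

1. The design is $X=Z\Sigma^{1/2}$. The entries of $Z$ are independent, with mean zero, variance one, and uniformly bounded absolute moments of order $4+c$.
2. For each $i$, $p/n_i\to\gamma_i\in(0,\infty)$.
3. The matrices $\Sigma$ are deterministic, positive semidefinite and uniformly bounded in norm. Their spectral distributions converge weakly to a law $H$ that is not the point mass at zero.
4. The coefficients are $\beta=\sigma\alpha\,p^{-1/2}\zeta$ for a fixed $\alpha>0$. The vector $\zeta$ is independent of $Z$, and has independent coordinates of mean zero and variance one. In addition, either
   - (a) their absolute moments of order $4+c$ are uniformly bounded, or
   - (b) the $\zeta_j^2$ are uniformly integrable over $j$ and $p$, and $\|\zeta\|^2/p\to1$ almost surely.

We write $\mathbb E_H$ for the expectation over $T\sim H$. The Stieltjes transform of a law $F$ on $[0,\infty)$ is $m_F(z)=\int(t-z)^{-1}dF(t)$. We use it only for real $z<0$.

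**Theorem 2 (Limiting weights and risk; Dobriban and Sheng, 2019).** Under Assumption 1, the equation
$$
1-x_i=\gamma_i\Big[1-\mathbb E_H\frac{\lambda_i}{x_iT+\lambda_i}\Big] \tag{7}
$$
has a unique positive solution $x_i$. Almost surely, the spectral distribution of $\widehat\Sigma_i$ converges weakly to a nonrandom law $F_{\gamma_i}$ on $[0,\infty)$. Write
$$
m_i=m_{F_{\gamma_i}}(-\lambda_i),\qquad m_i'=m'_{F_{\gamma_i}}(-\lambda_i),\qquad b_i=\mathbb E_H\frac{T}{(x_iT+\lambda_i)^2}.
$$
Then $v\to V$, $A\to\mathcal A$ and $R\to\mathcal R$ almost surely, with the following limits.

1. The coordinates of $V$ are
$$
V_i=\sigma^2\alpha^2\,\mathbb E_H\frac{x_iT}{x_iT+\lambda_i}=\sigma^2\alpha^2(1-\lambda_im_i).
$$

2. For $i\ne j$,
$$
\mathcal A_{ij}=\sigma^2\alpha^2\,\mathbb E_H\frac{x_ix_jT^2}{(x_iT+\lambda_i)(x_jT+\lambda_j)}.
$$
On the diagonal,
$$
\mathcal A_{ii}=\sigma^2\alpha^2\Big[1-\mathbb E_H\frac{2\lambda_ix_iT+\lambda_i^2}{(x_iT+\lambda_i)^2}+\frac{\lambda_i^2\gamma_ix_ib_i^2}{1+\gamma_i\lambda_ib_i}\Big]=\sigma^2\alpha^2\,[1-2\lambda_im_i+\lambda_i^2m_i'].
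$$

3. The matrix $\mathcal R$ is diagonal, with
$$
\mathcal R_{ii}=\sigma^2\frac{\gamma_ix_ib_i}{1+\gamma_i\lambda_ib_i}=\sigma^2\gamma_i(m_i-\lambda_im_i').
$$

Moreover, $\mathcal A+\mathcal R$ is positive definite, and almost surely
$$
w^*\to\mathcal W^*=(\mathcal A+\mathcal R)^{-1}V,\qquad \mathrm{MSE}^*\to\mathcal M_k=\sigma^2\alpha^2-V^\top(\mathcal A+\mathcal R)^{-1}V .
$$

We prove this in Section 5.3. Concentration of quadratic forms makes the right side of (4) vanish. Equation (7) says that $\delta\to0$, so (6) gives $\hat x\to x$. Then (5) allows us to replace $G$ by $D$ inside traces.

### 3.1 Questions about the statement

1. *Are the original hypotheses covered?*

   Yes. The original takes i.i.d. design entries with $8+c$ moments, and eigenvalues of $\Sigma$ bounded away from zero and infinity. Our conditions on the design are weaker.

2. *Why is there a condition (a) or (b) on the coefficients?*

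   The original model specifies only their independence, mean and variance, and this cannot suffice. Let $\zeta_j=\pm p^{3/2}$ with probability $p^{-3}/2$ each, and $\zeta_j=0$ otherwise. Then $\mathbb P(\beta\ne0)\le p^{-2}$. Almost surely $v=0$ for all large $p$, whereas $V\ne0$.

   The original proof handles $\beta$ by Lemma C.3 of Dobriban and Wager (2018), which requires (a). We add (b) to cover the other natural reading, in which $\zeta$ consists of the first $p$ terms of one i.i.d. sequence with only a finite variance. The conclusions of the theorem imply $\|\zeta\|^2/p\to1$, so that part of (b) is necessary.

3. *Are the formulas the same?*

   They are, apart from one misprint. The original omits the factor $\gamma_i$ from the numerator of the first expression for $\mathcal R_{ii}$. Its second expression is correct, and the two agree once the factor is restored. As a check, for $\Sigma=I$, $\gamma_i<1$ and $\lambda_i\to0$, our formula gives the least squares risk $\sigma^2\gamma_i/(1-\gamma_i)$.

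## 4 Special case: uncorrelated features

The qualitative findings of Dobriban and Sheng concern $\Sigma=I$. They can be derived without the explicit Marchenko–Pastur transform. Consider the increasing concave bijection of $[0,\infty)$ given by
$$
g(t)=\frac t{1+t}+\frac t{\alpha^2}.
$$
Let $\gamma$ be the aspect ratio of the full dataset, so that $1/\gamma=\sum_i1/\gamma_i$. Put $e_i=g^{-1}(1/\gamma_i)$ and $e=g^{-1}(1/\gamma)$. The asymptotic relative efficiency (ARE) is $\mathcal M_1/\mathcal M_k$, where $\mathcal M_1$ refers to one machine holding all the data, and both estimators are optimally tuned.

**Theorem 3 (Tuning, weights and efficiency for identity covariance).** Suppose that Assumption 1 holds with $\Sigma=I$.

1. **Decoupling.** The risk $\mathcal M_k$ is minimized exactly at $\lambda_i=\gamma_i/\alpha^2$, where it equals $\sigma^2\alpha^2/(1+\sum_ie_i)$.

2. **Optimal weights.** With this tuning, $\mathcal W^*_i=(1+e_i)/(1+\sum_je_j)$. These weights sum to more than one when $k\ge2$.

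3. **Infinite-worker limit.** For given $k$ and $\gamma$, the ARE is smallest for an equal split. As $k\to\infty$, this smallest value decreases to
$$
h=1-\frac{\alpha^2}{1+\alpha^2}\Big(\frac e{1+e}\Big)^2\ \ge\ \max\Big\{\frac1{1+\alpha^2},\,1-\frac1{\gamma^2}\Big\}.
$$

The proof is in Section 5.4. The results are those of Dobriban and Sheng, in a different parametrization. Since $e$ decreases in $\gamma$ and increases in $\alpha^2$, this form shows directly that $h$ increases in $\gamma$ and decreases in $\alpha^2$.

## 5 Appendix

### 5.1 Proof of Theorem 1

1. Put $\rho_\ell=1-u_\ell^\top Gu_\ell/n$. The average of these numbers is $\hat x$. Apply the resolvent identity
$$
G_{-\ell}-G=n^{-1}G_{-\ell}u_\ell u_\ell^\top G
$$
to the vector $u_\ell$. This gives $Gu_\ell=\rho_\ell G_{-\ell}u_\ell$. Multiplying by $u_\ell^\top/n$ shows that $\rho_\ell=(1+u_\ell^\top G_{-\ell}u_\ell/n)^{-1}\in(0,1]$. Now
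$$
G\widehat\Sigma=\frac1n\sum_\ell\rho_\ell\,G_{-\ell}u_\ell u_\ell^\top,\qquad \hat x\,G\Sigma=\frac1n\sum_\ell\rho_\ell\,G\Sigma,
$$
and subtraction gives (3).

   The matrix $G_{-\ell}-G$ has rank at most one. Its norm is at most $1/\lambda$, because both terms lie between $0$ and $I/\lambda$. Hence $|\operatorname{tr}[B(G_{-\ell}-G)\Sigma]|\le\|B\|\|\Sigma\|/\lambda$, and (4) follows from (3).

2. We have $D-G=G(G^{-1}-D^{-1})D=G(\widehat\Sigma-x\Sigma)D$, which is (5). By the definitions of $\hat x$ and $\delta$,
$$
\hat x-x=\delta-\frac{p\lambda}n\,\tau(D-G).
$$
Substituting (5) gives (6). Finally, $\tau(G\Sigma D)\ge0$, since $G$ and $\Sigma D$ are positive semidefinite. ∎

### 5.2 Concentration of quadratic forms

From now on $r=2+c/2>2$. If $\|\xi_p\|_r=O(p^{-1/2})$, then $\mathbb E\sum_p|\xi_p|^r<\infty$, so $\xi_p\to0$ almost surely. We use this fact repeatedly.

**Lemma 4 (Moment bound for quadratic forms).** Let $z\in\mathbb R^p$ have independent centered coordinates with $\|z_j\|_{2r}\le K$. Let $M$ be independent of $z$, with $\|M\|\le L$ for a constant $L$. Then
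$$
\Big\|z^\top Mz-\sum_jM_{jj}\,\mathbb Ez_j^2\Big\|_r\le4rK^2L\sqrt p .
$$

*Proof.* We first show that martingale differences $d_j\in L^r$ satisfy
$$
\Big\|\sum_jd_j\Big\|_r^2\le(r-1)\sum_j\|d_j\|_r^2. \tag{8}
$$
Let $U,d\in L^r$ with $\mathbb E[d\mid U]=0$ and $\|U\|_r>0$. The function $\psi(t)=\mathbb E|U+td|^r$ is convex and twice continuously differentiable, with $\psi'(0)=0$. In particular it is positive. Since $2/r<1$, the chain rule and Hölder's inequality give
$$
(\psi^{2/r})''\le2(r-1)\,\psi^{2/r-1}\,\mathbb E\big[|U+td|^{r-2}d^2\big]\le2(r-1)\|d\|_r^2 .
$$
Integrating twice, $\|U+d\|_r^2\le\|U\|_r^2+(r-1)\|d\|_r^2$. This also holds when $U=0$, and (8) follows by induction.

For the lemma, condition on $M$ and replace it by its symmetric part. The centered quadratic form is the sum of the martingale differences
$$
d_j=M_{jj}(z_j^2-\mathbb Ez_j^2)+2z_j\sum_{i<j}M_{ij}z_i .
$$
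The inner sum is independent of $z_j$. By (8) and $\sum_iM_{ij}^2\le L^2$, its $L^r$ norm is at most $\sqrt r\,KL$. Thus $\|d_j\|_r\le4\sqrt r\,K^2L$, and a second use of (8) finishes the proof. ∎

As a consequence, if $M$ is a function of $Z$ with $\|M\|\le1$, then
$$
\beta^\top M\beta-\sigma^2\alpha^2\tau(M)\to0\quad\text{almost surely}. \tag{9}
$$
Under condition (a), this is Lemma 4 with $z=\zeta$.

Under condition (b), we truncate. Fix an integer $N$ and set
$$
y_j=\zeta_j\mathbf 1\{|\zeta_j|\le N\},\qquad z=y-\mathbb Ey,\qquad \eta=\sup_{j,p}\mathbb E(\zeta_j-y_j)^2 .
$$
Then $(\mathbb Ey_j)^2\le\eta$ and $1-\eta\le\mathbb Ey_j^2\le1$, so $|\mathbb Ez_j^2-1|\le2\eta$. By (8), $(\|y\|^2-\mathbb E\|y\|^2)/p\to0$ almost surely. Since $\|\zeta-y\|^2=\|\zeta\|^2-\|y\|^2$ and $\|\zeta\|^2/p\to1$, we obtain $\limsup_p\|\zeta-z\|/\sqrt p\le2\sqrt\eta$. Lemma 4, applied to the bounded coordinates $z_j$, now gives
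$$
\limsup_p\,|p^{-1}\zeta^\top M\zeta-\tau(M)|\le2\sqrt\eta\,(2+2\sqrt\eta)+2\eta\quad\text{almost surely}.
$$
Uniform integrability makes $\eta\to0$ as $N\to\infty$, which proves (9).

### 5.3 Proof of Theorem 2

In the first three steps we work on one machine and drop its index. All limits of random quantities are almost sure.

**Step 1: The resolvent.** Equation (7) can be written as
$$
x+\gamma\,\mathbb E_H\frac{xT}{xT+\lambda}=1.
$$
The left side is continuous and strictly increasing on $[0,\infty)$. It is zero at $x=0$ and at least one at $x=1$. So there is a unique positive solution $x=x(\lambda)$, and $x\le1$.

Use this $x$ in Theorem 1. Since $\tau(D)\to\mathbb E_H(xT+\lambda)^{-1}$, equation (7) gives $\delta\to0$.

Let $B$ be a sequence of matrices, bounded in norm by a constant and independent of this machine's rows $z_1,\dots,z_n$ of $Z$. We have $u_\ell=\Sigma^{1/2}z_\ell$. The matrix $\Sigma^{1/2}BG_{-\ell}\Sigma^{1/2}$ is uniformly bounded and independent of $z_\ell$. By Lemma 4, each summand in (4) has $L^r$ norm $O(\sqrt p)$, uniformly in $\ell$. The triangle inequality gives $\|\tau(B\Delta)\|_r=O(p^{-1/2})$, and so $\tau(B\Delta)\to0$.

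Apply this with $D$ in place of $B$. By (6),
$$
|\hat x-x|\le|\delta|+\frac{p\lambda}n\,|\tau(D\Delta)|\to0 .
$$
Next apply it with $DB$ in place of $B$. By (5),
$$
\tau\big(B(D-G)\big)=\tau(DB\Delta)+(\hat x-x)\,\tau(BG\Sigma D)\to0. \tag{10}
$$

**Step 2: The spectral distribution.** Let $\widehat F$ be the spectral distribution of $\widehat\Sigma$, and let $f_\lambda(t)=(t+\lambda)^{-1}$. Taking $B=I$ in (10) gives, for each $\lambda>0$,
$$
\int f_\lambda\,d\widehat F=\tau(G)\to\mathbb E_H\frac1{x(\lambda)T+\lambda}. \tag{11}
$$
With probability one, this holds for all rational $\lambda>0$ at once.

The closed linear span in $C[0,\infty]$ of the constants and these $f_\lambda$ is an algebra. Indeed, $f_\lambda f_\mu=(f_\lambda-f_\mu)/(\mu-\lambda)$ for $\mu\ne\lambda$, and $f_\lambda^2$ is a uniform limit of such products. The algebra separates points, so it equals $C[0,\infty]$ by the Stone–Weierstrass theorem. Hence $\widehat F$ converges weakly to a nonrandom probability measure $F$ on $[0,\infty]$.

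For every real $\lambda>0$, the right side of (11) must then equal $\int f_\lambda\,dF$. Multiply by $\lambda$ and let $\lambda\to\infty$. Since $x(\lambda)\le1$, we find $F([0,\infty))=1$. With $m=m_F(-\lambda)$ and $m'=m_F'(-\lambda)=\int f_\lambda^2\,dF$, we have shown that
$$
\tau(G)\to m=\mathbb E_H\frac1{xT+\lambda},\qquad \tau(G^2)\to m'. \tag{12}
$$

**Step 3: The derivative.** By (7) and (12), $x=1-\gamma+\gamma\lambda m$. Since $dm/d\lambda=-m'$, the function $x(\lambda)$ is differentiable, with derivative $\dot x=\gamma(m-\lambda m')$. Put
$$
a=\mathbb E_H\frac1{(xT+\lambda)^2},\qquad b=\mathbb E_H\frac T{(xT+\lambda)^2}.
$$
As $T$ is bounded, we may differentiate the formula for $m$ in (12) under the expectation. The formula and its derivative read
$$
m=xb+\lambda a,\qquad m'=a+\dot xb .
$$
Thus $\dot x=\gamma b(x-\lambda\dot x)$, and we obtain
$$
\gamma(m-\lambda m')=\dot x=\frac{\gamma xb}{1+\gamma\lambda b},\qquad
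1-2\lambda m+\lambda^2m'=1-(2\lambda xb+\lambda^2a)+\lambda^2b\,\dot x. \tag{13}
$$

**Step 4: The limits.** Restore the machine indices, and put $P_i=I-\lambda_iD_i=x_i\Sigma(x_i\Sigma+\lambda_iI)^{-1}$. Since $\|Q_i\|\le1$, relation (9) reduces $v$ and $A$ to traces.

1. *Limit of $v$.* By (12), $\tau(Q_i)\to1-\lambda_im_i=\mathbb E_H[x_iT/(x_iT+\lambda_i)]$.

2. *Limit of $A$.* For $i\ne j$,
$$
\tau(Q_iQ_j)-\tau(P_iP_j)=\lambda_i\,\tau\big(Q_j(D_i-G_i)\big)+\lambda_j\,\tau\big(P_i(D_j-G_j)\big).
$$
Both terms tend to zero by (10), because $Q_j$ is independent of machine $i$ and $P_i$ is deterministic. Weak convergence to $H$ gives $\sigma^2\alpha^2\tau(P_iP_j)\to\mathcal A_{ij}$.

   On the diagonal, (12) gives $\tau(Q_i^2)\to1-2\lambda_im_i+\lambda_i^2m_i'$. The second identity in (13) gives the other form of $\mathcal A_{ii}$.

3. *Limit of $R$.* By (2) and (12), $R_{ii}\to\sigma^2\gamma_i(m_i-\lambda_im_i')$. The first identity in (13) gives the other form.

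The matrix $\mathcal A$ is a limit of Gram matrices, so it is positive semidefinite. Since $H$ is not concentrated at zero, $b_i>0$ and $\mathcal R_{ii}>0$. Thus $\mathcal A+\mathcal R$ is positive definite. Finally, $\|\beta\|^2\to\sigma^2\alpha^2$ by (9). The limits of $w^*$ and $\mathrm{MSE}^*$ follow from continuity of matrix inversion. ∎

### 5.4 Proof of Theorem 3

Here $T=1$. Put $q_i=x_i/(x_i+\lambda_i)$, so that (7) reads $x_i=1-\gamma_iq_i$. Then $0<q_i<\min(1,1/\gamma_i)$, and
$$
\lambda_i=\frac{(1-\gamma_iq_i)(1-q_i)}{q_i} \tag{14}
$$
is a strictly decreasing function of $q_i$ on that interval.

Since $b_i=(x_i+\lambda_i)^{-2}$, the first identity in (13) gives $\dot x_i=\gamma_iq_i^2/(1-\gamma_iq_i^2)$. Theorem 2 then gives $\mathcal R_{ii}=\sigma^2\dot x_i$ and $\mathcal A_{ii}=\sigma^2\alpha^2[q_i^2+(1-q_i)^2\dot x_i]$. With $q=(q_1,\dots,q_k)^\top$, we therefore have
$$
V=\sigma^2\alpha^2q,\qquad \mathcal A+\mathcal R=\sigma^2\alpha^2\big[qq^\top+\operatorname{diag}(q_i^2/\kappa_i)\big],\qquad \kappa_i=\frac{1/\gamma_i-q_i^2}{(1-q_i)^2+\alpha^{-2}}>0 .
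$$
Substitution verifies that
$$
\mathcal W_i^*=\frac{\kappa_i/q_i}{1+\sum_j\kappa_j},\qquad \mathcal M_k=\frac{\sigma^2\alpha^2}{1+\sum_j\kappa_j}. \tag{15}
$$

1. By (15), we can maximize each $\kappa_i$ separately. Completing the square in its definition gives
$$
\frac1{\gamma_i}=\kappa_i(1-q_i)^2+q_i^2+\frac{\kappa_i}{\alpha^2}=g(\kappa_i)+(1+\kappa_i)\Big(q_i-\frac{\kappa_i}{1+\kappa_i}\Big)^2 .
$$
Hence $\kappa_i\le e_i$, and equality forces $q_i=e_i/(1+e_i)$. Conversely, this value of $q_i$ lies in the allowed interval. For it, $\kappa_i=e_i$ solves the displayed equation, which is linear in $\kappa_i$. By (14) and $g(e_i)=1/\gamma_i$, the corresponding parameter is $\lambda_i=(1-\gamma_iq_i)/e_i=\gamma_i/\alpha^2$.

2. At the optimum, $\kappa_i/q_i=1+e_i$. By (15), the weights sum to $(k+\sum_ie_i)/(1+\sum_ie_i)$, which exceeds one for $k\ge2$.

3. The ARE equals $(1+\sum_ie_i)/(1+e)$. The function $g^{-1}$ is convex and vanishes at zero, where its slope is $\theta=\alpha^2/(1+\alpha^2)$. Jensen's inequality gives
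$$
\sum_ie_i\ge k\,g^{-1}\Big(\frac1{k\gamma}\Big),
$$
with equality for an equal split. By convexity, the right side decreases in $k$ to
$$
\frac\theta\gamma=\theta\,g(e)=e-\frac{\theta e^2}{1+e}.
$$
This gives the formula for $h$. The lower bound follows from $e/(1+e)\le\min(1,1/\gamma)$. ∎

## References

F. Bach. High-dimensional analysis of double descent for linear regression with random projections. *SIAM Journal on Mathematics of Data Science*, 6(1):26–50, 2024.

Z. Bai and J. W. Silverstein. *Spectral Analysis of Large Dimensional Random Matrices*, second edition. Springer, 2010.

Z. Bai and W. Zhou. Large sample covariance matrices without independence structures in columns. *Statistica Sinica*, 18:425–442, 2008.

E. Dobriban and Y. Sheng. Distributed linear regression by averaging. arXiv:1810.00412, 2018.

E. Dobriban and Y. Sheng. WONDER: Weighted one-shot distributed ridge regression in high dimensions. arXiv:1903.09321, 2019.

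E. Dobriban and S. Wager. High-dimensional asymptotics of prediction: Ridge regression and classification. *Annals of Statistics*, 46(1):247–279, 2018.

G. H. Golub, M. Heath, and G. Wahba. Generalized cross-validation as a method for choosing a good ridge parameter. *Technometrics*, 21(2):215–223, 1979.

V. A. Marchenko and L. A. Pastur. Distribution of eigenvalues for some sets of random matrices. *Matematicheskii Sbornik*, 114(4):507–536, 1967.

I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. *Annals of Probability*, 22(4):1679–1706, 1994.

E. Rio. Moment inequalities for sums of dependent random variables under projective conditions. *Journal of Theoretical Probability*, 22:146–163, 2009.

F. Rubio and X. Mestre. Spectral convergence for a general class of random matrices. *Statistics & Probability Letters*, 81(5):592–602, 2011.

J. W. Silverstein. Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices. *Journal of Multivariate Analysis*, 55(2):331–339, 1995.

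T. Stark and N. Dörnemann. Quantitative resolvent calculus for sample covariance matrices. arXiv:2610.33087, 2026.

P. Yaskov. A short proof of the Marchenko–Pastur theorem. *Comptes Rendus Mathématique*, 354(3):319–322, 2016.
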